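\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The maximal number of isochronous centers of planar polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is concerned with the largest number $I_n$ of isochronous centers that can coexist in a real planar polynomial system of degree $n$. We prove that $2n-6\le I_n\le 2n$, so that $I_n$ is asymptotic to $2n$. The upper bound is obtained by counting contact points of periodic orbits with straight lines. The lower bound comes from an explicit family of systems, whose centers are linearized in closed form without changing time. For every $n\ge7$ this family has more isochronous centers than the $n$ provided by holomorphic systems. The exact maximum is found for two classes. It is $2n-6$ when the degree of $\dot y$ in $y$ exceeds that of $\dot x$ by at least three, and it is $n$ when the singular points at infinity are hyperbolic.
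\end{abstract}

\noindent\textbf{Keywords:} isochronous center; coexistence of centers; polynomial system; analytic linearization; singular points at infinity.

\section{Introduction}

The study of oscillations whose period does not depend on the amplitude goes back to the cycloidal pendulum of Huygens. For planar differential equations it became the problem of isochronous centers, which is surveyed in \cite{CS,Conti98}.

Consider the real polynomial system
\begin{equation}\label{sys}
\dot x=P(x,y),\qquad \dot y=Q(x,y),\qquad n=\max\{\deg P,\deg Q\}\ge2 .
\end{equation}
A singular point is a center if it has a punctured neighborhood filled by periodic orbits that surround it. The center is isochronous if all these orbits have the same minimal period.

Most work on isochronicity concerns a single singular point. Loud \cite{Loud} classified the quadratic isochronous centers. Marde\v si\'c, Rousseau and Toni \cite{MRT} developed linearization by functions of Darboux type. Christopher and Devlin \cite{CD} studied the period annulus of an isochronous center and the restrictions on its boundary. Sabatini \cite{Sab} obtained isochronicity conditions for the equation $\ddot x+f(x)\dot x^2+g(x)=0$.

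A different question is how many centers one system can have. Let $C_n$ be the maximal number of centers in degree $n$. Cima, Gasull and Ma\~nosas \cite{CGM1,CGM2} proved that
\[
\left\lfloor\frac{n^2+1}{2}\right\rfloor\le C_n\le\frac{n^2+n}{2}-1 ,
\]
and the determination of $C_n$ is Problem 10 in the list of Gasull \cite{Gas}. Its isochronous counterpart is to find
\[
I_n=\text{the maximal number of isochronous centers of a system \eqref{sys} of degree } n .
\]
The coexistence of isochronous centers has been investigated for particular families of low degree, notably for $Z_2$-equivariant systems with two centers \cite{LL,RFO}. In arbitrary degree, the classical holomorphic systems $\dot z=if(z)$ give $I_n\ge n$. We know of no earlier example with more than $n$ isochronous centers, and of no earlier upper bound other than $I_n\le C_n$. These estimates do not decide whether $I_n$ grows linearly or quadratically.

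Our first objective is to settle this question, together with the leading coefficient. We show that
\begin{equation}\label{bounds}
\max\{n,\,2n-6\}\le I_n\le 2n .
\end{equation}
Thus $I_n/n\to2$, and holomorphic systems attain asymptotically only half of the maximum. Our second objective is to explain the number $n$. We prove that it is the exact maximum when the singular points at infinity are hyperbolic, so any system with more isochronous centers must be degenerate at infinity.

We do not determine the exact value of $I_n$ in general. For $n\ge6$ the two sides of \eqref{bounds} differ by six. Nor do our results determine $C_n$.

The paper has four further sections. Section~\ref{sec:pre} collects the facts about a single isochronous center that are needed later. Section~\ref{sec:general} proves \eqref{bounds} and gives explicit examples. Section~\ref{sec:hyp} treats systems with hyperbolic singular points at infinity, and Section~\ref{sec:con} concludes.

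\section{Preliminaries}\label{sec:pre}

Throughout, $X=P\partial_x+Q\partial_y$ is the vector field of \eqref{sys}, $\varphi_t$ is its local flow, and $P_n,Q_n$ are the homogeneous parts of degree $n$. We do not assume that $P$ and $Q$ are coprime.

\subsection{The region of an isochronous center}

For $T>0$, let $D_T$ be the set of points whose solution is defined on $[0,T]$. This set is open, and $\varphi_T$ is analytic on it. If $p$ is an isochronous center of period $T$, we denote by $\Omega(p)$ the connected component of $D_T$ that contains $p$.

The following properties are essentially known; see \cite{CD,CS}. We include a proof of the form that we use.

\begin{lemma}\label{lem:region}
Let $p$ be an isochronous center of period $T$.
\begin{enumerate}
\item[(a)] Every solution starting in $\Omega(p)$ is $T$-periodic and stays in $\Omega(p)$.
\item[(b)] The only singular point in $\Omega(p)$ is $p$.
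\item[(c)] The boundary $\partial\Omega(p)$ is invariant, and every solution in it tends to infinity in finite time in both directions. The set $\Omega(p)$ is unbounded.
\item[(d)] If $p'\ne p$ is another isochronous center, of any period, then $\Omega(p)\cap\Omega(p')=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The analytic map $\varphi_T$ is the identity near $p$, hence on the connected set $\Omega(p)$. The orbit of a point of $\Omega(p)$ is therefore a connected subset of $D_T$, and so it lies in $\Omega(p)$.

(b) For $z\in\Omega(p)\setminus\{p\}$, the loop $t\mapsto\varphi_t(z)$, $0\le t\le T$, avoids $p$. Its winding number around $p$ depends continuously on $z$, so it is constant on the connected set $\Omega(p)\setminus\{p\}$. It equals $\pm1$ for $z$ near $p$. At another singular point the loop would be constant and its winding number would be zero.

(c) The invariance of the boundary follows from (a) and the continuity of the flow. A component of $D_T$ is both open and closed in $D_T$, so
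\[
\partial\Omega(p)\cap D_T=\emptyset .
\]
Let $z\in\partial\Omega(p)$. Its solution is not defined on $[0,T]$. It is not defined on $[-T,0]$ either, since otherwise $\varphi_{-T}(z)$ would belong to $\partial\Omega(p)\cap D_T$. Its maximal interval of existence is therefore bounded, and it tends to infinity at both ends of this interval. It follows that either $\Omega(p)=\mathbb R^2$ or $\partial\Omega(p)$ is unbounded. In both cases $\Omega(p)$ is unbounded.

(d) Let $T'$ be the period of $p'$. By (a), $\Omega(p)$ is a connected subset of $D_{T'}$. If it met $\Omega(p')$, it would be contained in $\Omega(p')$. Then $p\in\Omega(p')$, contrary to (b).
\end{proof}

\subsection{Contact points with straight lines}

Counting the contacts of a vector field with an algebraic curve is a classical method. It underlies Conti's bound on the number of boundary orbits of a single unbounded central region \cite{Conti90,Conti98}. We shall apply it to all isochronous centers at once.

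\begin{lemma}\label{lem:contact}
Let $p$ be an isochronous center, and let $\ell$ be a linear function that is not bounded above on $\Omega(p)$. For every $R>\ell(p)$ there is a point $z\in\Omega(p)$ such that
\[
\ell(z)=R,\qquad (X\ell)(z)=0 .
\]
Moreover, $X\ell$ does not vanish identically on the line $\ell=R$.
\end{lemma}

\begin{proof}
Let $T$ be the period of $p$. The function
\[
M(z)=\max_{0\le t\le T}\ell(\varphi_t(z))
\]
is continuous on the connected set $\Omega(p)$. It is not bounded above, and $M(p)=\ell(p)$. Hence it takes the value $R$ on some orbit $\gamma\subset\Omega(p)$. At a point of $\gamma$ where $\ell$ is maximal, we have $\ell=R$ and $X\ell=0$.

Since $R\neq\ell(p)$, Lemma~\ref{lem:region}(b) shows that $\gamma$ is a nonconstant periodic orbit. If $X\ell$ vanished on the whole line $\ell=R$, this line would be invariant and would contain $\gamma$. A flow on a line has no such orbit.
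\end{proof}

\subsection{A criterion for isochronicity}

To verify isochronicity we use the standard linearization criterion; see \cite{MRT}.

\begin{lemma}\label{lem:lin}
Let $Z$ be a complex-valued real analytic function near $p$. Suppose that $Z(p)=0$, that $dZ(p):\mathbb R^2\to\mathbb C$ is invertible, and that $XZ=i\omega Z$ for a real number $\omega\ne0$. Then $p$ is an isochronous center of period $2\pi/|\omega|$.
\end{lemma}

\begin{proof}
The function $Z$ is a local coordinate, and in this coordinate the flow is $Z\mapsto e^{i\omega t}Z$.
\end{proof}

For example, let $f$ be a real polynomial of degree $n$ with $n$ simple real roots $x_1,\dots,x_n$, and consider
\begin{equation}\label{holo}
\dot z=if(z),\qquad z=x+iy .
\end{equation}
The function
\[
Z=(z-x_j)\exp\int_{x_j}^{z}\left(\frac{f'(x_j)}{f(\zeta)}-\frac1{\zeta-x_j}\right)d\zeta
\]
is holomorphic near $x_j$ and satisfies $\dot Z=if'(x_j)Z$. Hence system \eqref{holo} has $n$ isochronous centers.

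\section{Isochronous centers in the general polynomial system}\label{sec:general}

\subsection{Bounds for the number of isochronous centers}

We write $\deg_yP$ and $\deg_yQ$ for the degrees of $P$ and $Q$ in the variable $y$. Both polynomials are nonzero whenever \eqref{sys} has a center. The next theorem contains the two halves of our main result.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)] Let $\alpha=\deg_yP$ and $\beta=\deg_yQ$. Then system \eqref{sys} has at most
\[
2(n+\alpha-\beta)
\]
isochronous centers.
\item[(ii)] Let $n\ge5$, and let $x_1,\dots,x_{n-3}$ be distinct real numbers. There is a system \eqref{sys} of degree $n$, with $P$ and $Q$ coprime, $\alpha=2$ and $\beta=5$, for which the $2n-6$ points
\[
(x_j,\pm1),\qquad j=1,\dots,n-3,
\]
are isochronous centers of period $2\pi$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (i). It suffices to bound the size of an arbitrary finite set of isochronous centers. By Lemma~\ref{lem:region}, their regions are unbounded and pairwise disjoint. We divide these centers into two groups according to the behavior of $x$ on their regions.

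\medskip\noindent\textbf{Case 1. The function $x$ is unbounded on $\Omega(p)$.}

Choose $R$ larger than $|x(p)|$ for all the centers of this group. Apply Lemma~\ref{lem:contact} with $\ell=x$ or $\ell=-x$. Each region of the group then contains a zero of $P$ on one of the lines $x=\pm R$, and $P$ does not vanish identically on that line. The restriction of $P$ to such a line is a nonzero polynomial in $y$ of degree at most $\alpha$. Different regions give different zeros, so this group has at most $2\alpha$ members.

\medskip\noindent\textbf{Case 2. The function $x$ is bounded on $\Omega(p)$.}

Now $y$ is unbounded on $\Omega(p)$. Write
\[
Q(x,y)=q(x)y^\beta+\text{terms of lower degree in }y,
\qquad q\ne0,\quad \deg q\le n-\beta .
\]
Choose $B$ such that $|x|<B$ on all the regions of this group and at all complex roots of $q$. As $|y|\to\infty$, the polynomial $y^{-\beta}Q(x,y)$ tends to $q(x)$ uniformly on the complex circle $|x|=B$. By Rouch\'e's theorem, for all large $R$ each of the polynomials $Q(x,R)$ and $Q(x,-R)$ has exactly $\deg q$ zeros in the disc $|x|<B$, counted with multiplicity.

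Take $R$ also larger than $|y(p)|$ for all the centers of the group, and apply Lemma~\ref{lem:contact} with $\ell=y$ or $\ell=-y$. Each region of the group contains a zero of $Q$ with $y=\pm R$ and $|x|<B$. Hence this group has at most $2(n-\beta)$ members.

\medskip
Adding the two bounds proves (i).

\medskip
We turn to (ii). Put $m=n-3\ge2$, and let $b$ be a real polynomial of degree $m$ with the roots $x_1,\dots,x_m$. Since $b$ and $b'$ are coprime, there is a real polynomial $c$ such that
\[
bc\equiv1+b^2\pmod{b'},\qquad \deg c\le m-2 .
\]
Define real polynomials $a$ and $\kappa$ by
\begin{equation}\label{bezout}
bc-ab'=1+b^2,\qquad \kappa=c-b .
\end{equation}
Then
\begin{equation}\label{key}
b\kappa=1+ab' .
\end{equation}
The polynomial $bc-1-b^2$ has degree $2m$, so $\deg a=m+1$. Also $\deg\kappa=m$. Finally $c\ne0$, because $b'$ has a real root and $1+b^2$ has none.

Consider the system
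\begin{equation}\label{family}
\begin{cases}
\dot x=a(x)\,(y^2-1),\\[1ex]
\dot y=\dfrac y2\,\bigl[\,b(x)\,y^4+\kappa(x)\,(y^2-1)^2\,\bigr].
\end{cases}
\end{equation}
Its second equation can be written as
\[
\dot y=\tfrac12\,c(x)\,y^5-\kappa(x)\,y^3+\tfrac12\,\kappa(x)\,y .
\]
Thus $\deg P=m+3$, and
\[
\deg Q\le\max\{(m-2)+5,\ m+3\}=m+3 .
\]
The system has degree $n$, with $\alpha=2$ and $\beta=5$.

The irreducible complex factors of $P$ are $y\pm1$ and the factors $x-x_0$ with $a(x_0)=0$. The first two do not divide $Q$, since $Q(x,\pm1)=\pm b(x)/2$. If $a(x_0)=0$, then $\kappa(x_0)\ne0$ by \eqref{key}, so $x-x_0$ does not divide $Q$ either. Hence $P$ and $Q$ are coprime.

It remains to linearize the system at the points $(x_j,\pm1)$. For $y\ne0$ set
\[
\eta=1-y^{-2},\qquad\text{so that}\qquad y^2(1-\eta)=1 .
\]
From \eqref{family} we obtain
\begin{equation}\label{eta}
Xx=y^2a\eta,\qquad X\eta=y^2(b+\kappa\eta^2).
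\end{equation}
Using \eqref{key} to replace $ab'$ by $b\kappa-1$, we find
\begin{align*}
X(\eta+ib)&=y^2\bigl(b+\kappa\eta^2+iab'\eta\bigr)\\
&=y^2\bigl(\kappa\eta^2+ib\kappa\eta-i\eta+b\bigr)\\
&=y^2(\kappa\eta-i)(\eta+ib).
\end{align*}
Fix $j$. By \eqref{key}, $a(x_j)b'(x_j)=-1$, and in particular $a(x_j)\ne0$. The function
\[
E(x)=\exp\int_{x_j}^{x}\frac{i-\kappa(s)}{a(s)}\,ds
\]
is therefore analytic near $x_j$. By \eqref{eta}, it satisfies $XE=y^2\eta\,(i-\kappa)E$. Define
\begin{equation}\label{Z}
Z=\bigl(1-y^{-2}+ib(x)\bigr)E(x)=(\eta+ib)E .
\end{equation}
Then
\[
XZ=y^2\bigl[\kappa\eta-i+\eta(i-\kappa)\bigr]Z=-iy^2(1-\eta)Z=-iZ .
\]
At the points $(x_j,\pm1)$ we have $Z=0$ and
\[
dZ=\pm2\,dy+ib'(x_j)\,dx ,
\]
which is invertible. By Lemma~\ref{lem:lin}, both points are isochronous centers of period $2\pi$. This proves (ii).
\end{proof}

\begin{corollary}\label{cor:main}
For every $n\ge2$,
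\[
\max\{n,\,2n-6\}\le I_n\le2n .
\]
In particular, $\lim_{n\to\infty}I_n/n=2$. For $n\ge5$, the maximal number of isochronous centers among the systems \eqref{sys} with $\deg_yQ\ge\deg_yP+3$ is exactly $2n-6$.
\end{corollary}

\begin{proof}
Let $X_n=(P_n,Q_n)$, and choose a real vector $e$ with $X_n(e)\ne0$. Take linear coordinates $x,y$ such that
\[
x(e)=0,\qquad y(e)=1,\qquad y(X_n(e))\ne0 .
\]
In these coordinates the coefficient of $y^n$ in $Q$ is nonzero. Thus $\beta=n$ and $\alpha\le n$, and Theorem~\ref{thm:main}(i) gives $I_n\le2n$.

System \eqref{holo} gives $I_n\ge n$, which is the asserted lower bound for $n\le6$. Theorem~\ref{thm:main}(ii) gives $I_n\ge2n-6$ for $n\ge5$. The last assertion follows from parts (i) and (ii) of the theorem.
\end{proof}

\begin{remark}
By \eqref{eta}, system \eqref{family} is obtained from
\[
\dot x=a\eta,\qquad \dot\eta=b+\kappa\eta^2
\]
in two steps. This auxiliary system is the equation $\ddot x+f\dot x^2+g=0$ with $f=-(a'+\kappa)/a$ and $g=-ab$, and \eqref{key} is exactly the isochronicity condition $g'+fg=1$ of Sabatini \cite{Sab}.

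The first step multiplies the vector field by $1/(1-\eta)$. This leaves the periods unchanged, because $\eta\,dt=dx/a$ is locally exact. The second step is the substitution $1/(1-\eta)=y^2$, which doubles the centers. Doubling by a quadratic substitution is the device that Christopher and Lloyd \cite{CL} used for limit cycles. Here the first step makes the doubled system polynomial without any further change of time, and the choice \eqref{bezout} keeps its degree at $m+3$.
\end{remark}

\subsection{Explicit systems}

Equation \eqref{bezout} has a closed solution in terms of the Chebyshev polynomials $T_m$ and $U_m$, namely
\[
b=T_m,\qquad c=-2U_{m-2},\qquad a=-\frac{T_{m+1}+3T_{m-1}}{2m}.
\]
Indeed, for $x=\cos\theta$ we have
\begin{align*}
bc&=2\cos^2m\theta-2\sin m\theta\cos m\theta\cot\theta,\\
-ab'&=\sin^2m\theta+2\sin m\theta\cos m\theta\cot\theta,
\end{align*}
and the sum of these expressions is $1+\cos^2m\theta=1+b^2$. Taking $m=4$ gives the following example.

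\begin{corollary}
The system of degree seven
\[
\begin{cases}
\dot x=\left(\tfrac12x+x^3-2x^5\right)(y^2-1),\\[1ex]
\dot y=\tfrac12\,y\,\bigl[(2-8x^2)\,y^4+(1-8x^4)(1-2y^2)\bigr]
\end{cases}
\]
has eight isochronous centers of period $2\pi$, located at
\[
\Bigl(\cos\frac{(2j-1)\pi}{8},\ \pm1\Bigr),\qquad j=1,2,3,4 .
\]
\end{corollary}

\section{Isochronous centers in systems that are hyperbolic at infinity}\label{sec:hyp}

We now consider systems whose highest-degree terms are generic. Put $W=xQ_n-yP_n$. We say that \eqref{sys} is \emph{hyperbolic at infinity} if $W\not\equiv0$, every real linear factor of $W$ is simple, and no such factor divides both $P_n$ and $Q_n$. In the Poincar\'e compactification \cite[Chapter 5]{DLA}, this means that all singular points on the boundary circle of the Poincar\'e disc are hyperbolic. The condition defines an open and dense set of systems of degree $n$.

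\begin{thm}\label{thm:hyp}
The maximal number of isochronous centers of a system \eqref{sys} that is hyperbolic at infinity is exactly $n$.
\end{thm}

\begin{proof}
We start with the upper bound. After a rotation we may assume that $W(0,1)=-P_n(0,1)\ne0$. Then
\[
w(u)=W(1,u)=Q_n(1,u)-uP_n(1,u)
\]
has degree $n+1$. In the coordinates $u=y/x$, $v=1/x$, the compactified system is
\[
\dot u=w(u)+O(v),\qquad \dot v=-v\bigl(P_n(1,u)+O(v)\bigr).
\]
Each real root $u_j$ of $w$ gives two antipodal singular points on the boundary circle, and there are no others on this circle. Set
\[
\rho_j=\frac{P_n(1,u_j)}{w'(u_j)}\ne0 .
\]
The two points are saddles if $\rho_j>0$ and nodes if $\rho_j<0$. Let $s$ be the number of real roots with $\rho_j>0$. There are then $2s$ saddles at infinity, and each has exactly one separatrix in the open disc.

Let $p_1,\dots,p_k$ be the isochronous centers. They are finite in number by Corollary~\ref{cor:main}. Let $\Gamma$ be an orbit contained in some $\partial\Omega(p_i)$. By Lemma~\ref{lem:region}(c), $\Gamma$ is a properly embedded line in $\mathbb R^2$. Its two limit sets in the closed disc are therefore nonempty connected subsets of the boundary circle.

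We claim that each limit set is a single saddle. Suppose that one of them contains a regular point. Then $\Gamma$ crosses a short transversal segment through this point at two different points. By continuous dependence on initial conditions, so does a nearby periodic orbit in $\Omega(p_i)$. This is impossible, since a periodic orbit in the plane meets a transversal segment at most once. Hence each limit set is a single singular point. This point is not a node, for otherwise all orbits near $\Gamma$ would tend to it, whereas $\Gamma$ is a limit of periodic orbits. The claim follows.

Thus $\Gamma$ is the stable separatrix of one saddle at infinity and the unstable separatrix of another. Different orbits use different saddles. Consequently, the union of the sets $\partial\Omega(p_i)$ consists of $r\le s$ orbits $\Gamma_1,\dots,\Gamma_r$.

These orbits are disjoint properly embedded lines, so their complement in $\mathbb R^2$ has $r+1$ components. Each $\Omega(p_i)$ is open and connected. It is disjoint from the $\Gamma_j$, which are not periodic, and its boundary lies in their union. It is therefore one of the components. By Lemma~\ref{lem:region}(d),
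\[
k\le r+1\le s+1 .
\]
We distinguish two cases.

\medskip\noindent\textbf{Case 1. $s\le n-1$.}

The last inequality gives $k\le n$.

\medskip\noindent\textbf{Case 2. $s\ge n$.}

The real polynomial $w$ has degree $n+1$ and at least $n$ real roots. All its roots are therefore real, and hence simple. The partial fraction expansion of $P_n(1,u)/w(u)$ gives
\[
\sum_{j=1}^{n+1}\rho_j=\lim_{u\to\infty}\frac{uP_n(1,u)}{w(u)}=-1 ,
\]
which is the Camacho--Sad relation for the line at infinity. So some $\rho_j$ is negative. It follows that $s=n$ and that there is a node at infinity.

The points whose orbits tend to this node, in forward or backward time, form a nonempty open subset of $\mathbb R^2$. This subset meets some component of the complement of $\Gamma_1\cup\dots\cup\Gamma_r$. That component contains nonperiodic orbits, so it is none of the $\Omega(p_i)$. Hence $k\le r\le n$.

\medskip
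To see that the bound is attained, take system \eqref{holo} with $f$ monic. Then
\[
P_n+iQ_n=iz^n,\qquad W=|z|^2\operatorname{Re}z^{n-1}.
\]
The real linear factors of $W$ are simple, and $P_n$ and $Q_n$ have no common real zero other than the origin. The system is therefore hyperbolic at infinity, and it has $n$ isochronous centers.
\end{proof}

\section{Conclusion}\label{sec:con}

We have shown that the maximal number of isochronous centers of a planar polynomial system of degree $n$ is $2n+O(1)$, whereas the maximal number of all centers grows quadratically. The upper bound uses only the unboundedness of the regions of the centers and their contacts with straight lines. The lower bound is attained by the explicit family \eqref{family}, with the linearization \eqref{Z}. We have also found the exact maximum $2n-6$ for systems with $\deg_yQ\ge\deg_yP+3$, and the exact maximum $n$ for systems that are hyperbolic at infinity.

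The additive constant in the general case remains undetermined. By Theorems~\ref{thm:main} and~\ref{thm:hyp}, a system of degree $n\ge6$ with more than $2n-6$ isochronous centers would have to be non-hyperbolic at infinity and satisfy $\deg_yQ\le\deg_yP+2$ in every system of linear coordinates. We do not know whether such a system exists.

\end{document}
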